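# Parallel spectral sparsification from one Bellman–Ford recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumann and Zöcklein showed that a $(1\pm\varepsilon)$ spectral sparsifier with $O(n\varepsilon^{-2}\log^3 n)$ edges can be computed, without a Laplacian solver, in $O(m\log n\log nW)$ work and $O(\log^2 n\log^* n)$ depth. We give a short, elementary proof that also improves all three bounds. We multiply each edge's resistance by a uniform random number, run $O(\log n)$ rounds of Bellman–Ford from random sources, and read resistance estimates off the distance labels. This gives $O(n\varepsilon^{-2}\log^2 n)$ edges in $O(m\log^2 n)$ work and $O(\log n\log\log n)$ depth, for arbitrary positive weights.

## 1. Introduction

Let $G=(V,E,w)$ be a simple undirected graph with $n$ vertices, $m$ edges, positive weights and no isolated vertices. For an edge $e=uv$, put $\chi_e=\mathbf 1_u-\mathbf 1_v$. The Laplacian of $G$ is $L=\sum_e w_e\chi_e\chi_e^{\top}$, and the effective resistance of $e$ is $R_e=\chi_e^{\top}L^{+}\chi_e$. For $0<\varepsilon<1$, a *$(1\pm\varepsilon)$ spectral sparsifier* is a reweighted subgraph $H$ with
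$$(1-\varepsilon)L\preceq L_H\preceq(1+\varepsilon)L .$$

We write $x_+=\max(x,0)$. The model is the CRCW PRAM with unit-cost arithmetic, and $G$ is given by adjacency arrays. Finite precision is treated in a remark after the proof.

### Previous results

The table lists solver-free parallel algorithms, up to constant factors. Here $W\ge1$ is the largest weight.

| | Edges | Work | Depth |
|---|---|---|---|
| Koutis [4] | $n\varepsilon^{-2}\log^6 n$ | $m\varepsilon^{-2}\log^5 n$ | $\varepsilon^{-2}\log^6 n$ |
| Kyng, Pachocki, Peng, Sachdeva [5, Thm. 4.1] | $n\varepsilon^{-2}\log^2 n\log\log n$ | $m\varepsilon^{-2}\log^2 n$ | $\varepsilon^{-2}\log^4 n\log^* n$ |
| Baumann, Zöcklein [1] | $n\varepsilon^{-2}\log^3 n$ | $m\log n\log nW$ | $\log^2 n\log^* n$ |
| **This paper** | $n\varepsilon^{-2}\log^2 n$ | $m\log^2 n$ | $\log n\log\log n$ |

With a parallel Laplacian solver one can reach $O(n\varepsilon^{-2}\log n)$ edges [9, 11]. We do not match that size.

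The simplest proof we know of the main theorem of [1] is the original one. It imports two lemmas of Kapralov and Panigrahy [3] on robust connectivity, and the parallel low-diameter decomposition of Miller, Peng and Xu [8]. After three auxiliary claims, it builds a two-sided test for robust connectivity. It then searches over $O(\log nW)$ sampling rates and converts the results into resistance estimates.

### What is new

**Theorem 1.** *Fix $c\ge1$. There is a solver-free parallel algorithm that, with probability at least $1-6n^{-c}$, outputs a $(1\pm\varepsilon)$ spectral sparsifier of $G$ with $O(n\varepsilon^{-2}\log^2 n)$ edges. It uses $O(m\log^2 n)$ work and $O(\log n\log\log n)$ depth.*

This implies the main theorem of [1]. The new ingredient is an explicit resistance estimator, formula (2) below, which we analyse in three short lemmas proved from scratch. The proof needs no robust connectivity, decomposition, spanner, or search over scales.

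Apart from scalar Chernoff–Hoeffding bounds and textbook parallel primitives, we use one outside result. It is the standard sampling theorem, which is also the last step in [1].

**Sampling theorem** (Spielman and Srivastava [11]; see the appendix for this form). *Let $\lambda>0$. Keep each edge $e$ independently with probability $p_e\ge\min(1,\lambda w_eR_e)$, and give it weight $w_e/p_e$ if kept. The result is a $(1\pm\varepsilon)$ spectral sparsifier with probability at least $1-2n\exp(-\varepsilon^2\lambda/3)$.*

**Sources of the ideas.** Kapralov and Panigrahy [3] sparsified graphs by bounding resistances through distances in random subgraphs. Lemma 2 is a truncated variant of an inequality of Lyons, Pemantle and Peres [7], who showed that expected first-passage time with exponential edge times is at least effective resistance. Measuring distances to random sets of geometrically varying density, and integrating over a radius, comes from Bourgain's embedding [2]. Random head starts and their analysis by memorylessness come from Linial and Saks [6] and Miller, Peng and Xu [8].

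## 2. The algorithm

A **trial** has three steps.

1. Independently, give each edge $e$ a *length* $\tau_e$ uniform in $[0,1/w_e]$, and give each vertex $v$ a *level* $\delta_v\in\{0,1,2,\dots\}$ with $\Pr[\delta_v\ge j]=2^{-j}$ for $j\ge0$.

2. Let $a_k\equiv\infty$ for $k>\max_v\delta_v$. For $k=\max_v\delta_v,\dots,1,0$, compute
$$
a_k(v)=\begin{cases}0&\text{if }\delta_v\ge k,\\[2pt] \min_{u\sim v}\big(a_{k+1}(u)+\tau_{uv}\big)&\text{otherwise.}\end{cases}\tag{1}
$$

3. For each edge $uv$, output
$$
Y_{uv}=\sum_{k\ge0}\Big[\big(a_k(v)-a_{k+1}(u)\big)_+ +\big(a_k(u)-a_{k+1}(v)\big)_+\Big].\tag{2}
$$

A term in which $\infty$ is subtracted counts as $0$. All other terms are finite, since $a_k(v)\le a_{k+1}(u)+\tau_{uv}$.

The **sparsification algorithm** uses the parameters
$$
T=\lceil128(c+2)\ln n\rceil,\qquad K=\lceil\log_2(Tn^{c+1})\rceil,\qquad \lambda=3(c+1)\varepsilon^{-2}\ln n .
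$$
It runs $T$ independent trials in parallel, aborting if any level exceeds $K$. From their outputs it forms
$$
\widehat R_e=\frac{32}{T}\sum_{i=1}^T Y_e^{(i)} .
$$
It then keeps each edge independently with probability $p_e=\min(1,\lambda w_e\widehat R_e)$, giving it weight $w_e/p_e$.

## 3. Analysis of one trial

In this section the levels are unbounded and there is no abort. The length of a walk is the sum of its $\tau_e$, and $d$ denotes the resulting shortest-path distance.

Call a walk a *$k$-walk* if it has at most $\delta_s-k$ edges, where $s$ is its first vertex. Walks with no edges are allowed. By downward induction on $k$ in (1),
$$
a_k(v)=\text{the least length of a $k$-walk ending at }v,\tag{3}
$$
with value $\infty$ if there is no such walk.

The first two lemmas bound $Y_{uv}$ from below: random distance is large compared with resistance, and $Y_{uv}$ detects distance. The third bounds the outputs from above.

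**Lemma 2.** *For every edge $uv$, we have $\mathbb E\min\big(d(u,v),R_{uv}\big)\ge R_{uv}/2$.*

*Proof.* Write $R=R_{uv}$ and $x=L^+\chi_{uv}$, and let $\Delta_f=|\chi_f^\top x|$ for each edge $f$. Then
$$x_u-x_v=R\qquad\text{and}\qquad\sum_f w_f\Delta_f^2=x^\top Lx=R .$$
Put $Z=\sum_{f\in E}(\Delta_f-\tau_f)_+$. Along a shortest $u$–$v$ path $P$,
$$
R\le\sum_{f\in P}\Delta_f\le d(u,v)+Z .
$$
Since $Z\ge0$, this gives $\min(d(u,v),R)\ge R-Z$. The density of $\tau_f$ is at most $w_f$, so
$$
\mathbb E Z\le\sum_f w_f\int_0^{\Delta_f}(\Delta_f-t)\,dt=\frac12\sum_f w_f\Delta_f^2=\frac R2 .\qquad\blacksquare
$$

**Lemma 3.** *Fix the lengths, an edge $uv$, and a number $0\le\rho\le d(u,v)/2$. Over the random levels, $\mathbb E\min(Y_{uv},\rho)\ge\rho/4$.*

*Proof.* Call $r\in[0,\rho)$ *covered* if, for some $k\ge0$,
$$a_{k+1}(u)\le r<a_k(v)\qquad\text{or}\qquad a_{k+1}(v)\le r<a_k(u).$$
By (2), the covered points have measure at most $\min(Y_{uv},\rho)$. It therefore suffices to show that each $r\in[0,\rho)$ is covered with probability at least $1/4$.

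The closed balls $B_u,B_v$ of radius $r$ around $u,v$ are disjoint. For $z\in\{u,v\}$ and $s\in B_z$, let $h_s$ be the fewest edges on a walk from $s$ to $z$ of length at most $r$. Give $s$ the *score* $X_s=\delta_s-h_s$. The scores are independent, and by (3),
$$
a_k(z)\le r\iff\text{some $s\in B_z$ has }X_s\ge k.\tag{4}
$$

Let $M_s$ be the largest score in $(B_u\cup B_v)\setminus\{s\}$. For every integer $j$ we have $\Pr[\delta_s\ge j+2]\ge\frac14\Pr[\delta_s\ge j]$. Conditioning on $M_s$ in each term gives
$$
\sum_s\Pr[X_s\ge M_s+2]\ \ge\ \frac14\sum_s\Pr[X_s\ge M_s]\ \ge\ \frac14 ,
$$
where the last step holds because some score is largest. The events on the left are disjoint. So with probability at least $1/4$, some $s$ has $X_s\ge M_s+2$.

Suppose this happens, with $s\in B_u$ by symmetry. Take $k=M_s+1$, which is positive since $M_s\ge X_v=\delta_v\ge0$. Then $X_s\ge k+1$, while every score in $B_v$ is less than $k$. By (4), $a_{k+1}(u)\le r<a_k(v)$, so $r$ is covered. $\blacksquare$

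**Lemma 4.** *Fix the levels, a vertex $v$, and $k\ge0$. Let*
$$S_{v,k}=\sum_{u\sim v}w_{uv}\big(a_k(v)-a_{k+1}(u)\big)_+ .$$
*Over the random lengths, $\Pr[S_{v,k}>t]\le\exp(-t)$ for all $t\ge0$.*

*Proof.* Condition on the lengths of all edges not incident to $v$. For each neighbour $u$ of $v$, this fixes the least length $b_u$ of a $(k+1)$-walk to $u$ that avoids $v$. Let $N$ be the set of neighbours for which such a walk exists, and define
$$\Lambda(r)=\sum_{u\in N}w_{uv}(r-b_u)_+ .$$

Suppose $u$ contributes to $S_{v,k}$, so that $a_{k+1}(u)<a_k(v)$. Then a shortest $(k+1)$-walk to $u$ avoids $v$, since otherwise its initial part would be a $k$-walk to $v$ of length less than $a_k(v)$. Thus $u\in N$ and $a_{k+1}(u)=b_u$. It follows that
$$S_{v,k}\le\Lambda(a_k(v)).$$

If $N$ is empty, we are done. Otherwise $\Lambda$ is continuous, nondecreasing and unbounded, with $\Lambda(0)=0$, so we can choose $r$ with $\Lambda(r)=t$. If $S_{v,k}>t$, then $a_k(v)>r$. By (3), this forces $b_u+\tau_{uv}>r$ for every $u\in N$.

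The lengths $\tau_{uv}$ are independent, and $\Pr[\tau_{uv}>y]\le\exp(-w_{uv}\,y_+)$ for all real $y$. Hence
$$
\Pr[S_{v,k}>t]\le\prod_{u\in N}\exp\big(-w_{uv}(r-b_u)_+\big)=\exp(-\Lambda(r))=\exp(-t).\qquad\blacksquare
$$

## 4. Proof of Theorem 1

The algorithm aborts with probability at most $nT2^{-K}\le n^{-c}$. For the analysis, let $\widehat R_e$ be defined by the same formula even when it aborts.

**The estimates are large enough.** Fix $e=uv$. Apply Lemma 3 with $\rho=\frac12\min(d(u,v),R_e)$, and then Lemma 2:
$$
\mathbb E\min(Y_e,R_e/2)\ \ge\ \tfrac18\,\mathbb E\min\big(d(u,v),R_e\big)\ \ge\ R_e/16 .
$$
So the $T$ independent variables $\min(2Y^{(i)}_e/R_e,1)$ lie in $[0,1]$ and have mean at least $1/8$. If $\widehat R_e<R_e$, their average is below $1/16$. By Hoeffding's inequality, this has probability at most $\exp(-T/128)\le n^{-c-2}$. Thus, except with probability $n^{-c}$,
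$$
\widehat R_e\ge R_e\quad\text{for all }e.\tag{5}
$$

**Their weighted sum is small.** Condition on the levels in all trials, and suppose none exceeds $K$. In trial $i$, the terms of (2) with $k\ge K$ vanish, so
$$
Q_i:=\sum_e w_eY_e^{(i)}=\sum_{v\in V}\sum_{k=0}^{K-1}S^{(i)}_{v,k}.
$$
Lemma 4 gives $\mathbb E\exp(S^{(i)}_{v,k}/2)\le2$ for each of these $nK$ terms. By convexity, $\mathbb E\exp\big(Q_i/(2nK)\big)\le2$. The trials are independent, so Markov's inequality gives
$$\Pr\Big[\sum_iQ_i>2nKT\Big]\le2^T\exp(-T)\le n^{-c}.$$
Outside this event,
$$
\sum_e w_e\widehat R_e\le64\,nK.\tag{6}
$$

**Sampling.** Given (5), the sampling theorem shows that the output is a $(1\pm\varepsilon)$ spectral sparsifier except with probability $2n^{-c}$. Given (6), the expected number of kept edges is at most
$$\mu=64\lambda nK=O(n\varepsilon^{-2}\log^2n).$$
By the Chernoff bound, more than $2\mu$ edges are kept with probability at most $\exp(-\mu/3)\le n^{-c}$. All the failure probabilities add up to at most $6n^{-c}$.

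**Work and depth.** Each trial has at most $K+1$ rounds. In a round, each vertex takes a minimum over its neighbours and each edge adds two terms to (2). This is $O(m)$ work per round, and $O(mKT)=O(m\log^2n)$ in total. Drawing the random variables, averaging, sampling and compacting the output fit within this work and take $O(\log n)$ depth.

Computing the minima by binary trees gives total depth $O(\log^2n)$, which already suffices for the theorem of [1]. On a CRCW PRAM, the minimum of $q\le n$ numbers can be found in $O(q)$ work and $O(\log\log n)$ depth [10]. This gives total depth $O(\log n\log\log n)$. The processor allocation depends only on the degrees, so it is computed once, by prefix sums. $\blacksquare$

**Remark (finite precision).** Suppose the weights are integers in $[1,W]$. Round each length up to a multiple of $1/(nW)$. Equivalently, set $nW\tau_e=\lceil I_e/w_e\rceil$ with $I_e$ uniform in $\{1,\dots,nW\}$. After scaling by $nW$, a trial uses only integers of $O(\log nW)$ bits.

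Lemma 2 still holds because distances only grow, and Lemma 3 holds for any lengths. In Lemma 4, each factor of the final product grows by a factor of at most $\exp(1/n)$, so the tail bound holds for $S_{v,k}-1$. The only change to the result is that $64$ becomes $96$ in (6) and in $\mu$.

## Appendix: the form of the sampling theorem

Spielman and Srivastava sample with replacement. For completeness, we recall the standard derivation of the independent version.

The matrix Chernoff bound [12, Theorem 1.1] implies the following. Suppose independent positive semidefinite matrices of dimension at most $n$ each have norm at most $1/\lambda$, and their expectations sum to the identity. Then all eigenvalues of their sum lie in $[1-\varepsilon,1+\varepsilon]$, except with probability $2n\exp(-\varepsilon^2\lambda/3)$.

Work on the range of $L$. Let $A_e=(w_e/p_e)L^{+/2}\chi_e\chi_e^\top L^{+/2}$ if $e$ is kept, and $A_e=0$ otherwise. Then $\sum_eA_e=L^{+/2}L_HL^{+/2}$, whose expectation is the identity. If $p_e<1$, then $\|A_e\|\le w_eR_e/p_e\le1/\lambda$. If $p_e=1$, then $A_e$ is deterministic and can be split into equal pieces of norm at most $1/\lambda$. The bound now applies.
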